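\documentclass[10pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\w}{\omega}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\PD}{\mathrm{PD}}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\begin{center}
{\Large\bf Smooth isotopy of monotone Lagrangian tori in $\R^6$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute the smooth isotopy class of a monotone Lagrangian torus in $\R^6$ from its Gauss map. The degree of the Gauss map is divisible by $12$, and the quotient is the Kreck invariant of the torus. Hence two monotone tori are smoothly isotopic exactly when they are homotopic through Lagrangian immersions. This settles the dimension missing from a theorem of Dimitroglou Rizell and Evans. We also find the smooth monodromy groups of these tori, and we treat monotone embeddings of $S^1\times\Sigma_g$.
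\end{abstract}

\section{Introduction}

Throughout, $\R^6=\C^3$ carries the form $\w=d\lambda=\sum_j dx_j\wedge dy_j$, and $N$ is a closed connected oriented $3$-manifold. A Lagrangian embedding $f:N\to\R^6$ has an area class $[f^*\lambda]$ and a Maslov class $\mu=\mu_f$. It is {\em monotone} if $[f^*\lambda]=K\mu$ for some $K>0$. Evans and K\k{e}dra \cite{EK} showed that $N$ is then a product $S^1\times\Sigma_g$, where $\Sigma_g$ is the closed oriented surface of genus $g$.

We compare two weakenings of Lagrangian isotopy. A {\em smooth isotopy} passes through embeddings which need not be Lagrangian. A {\em Lagrangian regular homotopy} passes through Lagrangian immersions which need not be embeddings. The smooth isotopies that return a submanifold $L$ to itself act on $H_1(L,\Z)$. Following Yau \cite{Y}, we call the resulting group of automorphisms the {\em smooth monodromy group} (SMG) $\cS(L)$.

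Lagrangian regular homotopy is governed by an $h$-principle \cite{G,Le}. One form of the Lagrangian knot problem asks whether it also determines the smooth isotopy class; see \cite{PS} for a survey. For tori in $\R^4$ the answer is yes, since all of them are Lagrangian isotopic \cite{DGI}. Dimitroglou Rizell and Evans \cite{DE} gave a positive answer for monotone tori in $\R^{2n}$ when $n\geq4$. Results for $S^1\times S^{n-1}$ are due to Borrelli \cite{Bo}, to \cite{DE}, and to Nemirovski \cite{N}.

The results on tori leave out $n=3$. They rest on the theorem of Haefliger and Hirsch \cite{HH}, which fails in $\R^6$ because $S^3$ can be smoothly knotted there \cite{H}. By work of Skopenkov \cite{S}, an embedding $N\to\R^6$ has a {\em Whitney invariant} $W\in H_1(N,\Z)$, and two embeddings with equal $W$ are distinguished by a {\em Kreck invariant} $\eta$. For Lagrangian embeddings of $S^1\times S^2$ the Kreck invariant lies in the trivial group \cite{N}. For the tori considered here it lies in $\Z$, and it has to be computed.

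Let $T^3=\R^3/\Z^3$. The partial derivatives of a Lagrangian immersion $f:T^3\to\C^3$ form a map $G_f:T^3\to GL(3,\C)$. Since $\pi_3GL(3,\C)=\Z$, this map has a degree $d(f)\in\Z$, which we call the {\em Gauss degree} (see Section \ref{classes}). Our main result is the following.

\begin{theo}\label{main}
Let $f,f':T^3\to\R^6$ be monotone Lagrangian embeddings. Then $W(f)=W(f')=0$ and
\[
\eta(f,f')=\pm\frac{d(f)-d(f')}{12},
\]
with a sign that depends only on conventions. In particular, $d(f)\in12\Z$, and $f$ is smoothly isotopic to $f'$ if and only if $d(f)=d(f')$.
\end{theo}

Thus the theorem of \cite{DE} holds for $n=3$, and in this dimension its converse holds too.

\begin{cor}\label{iff}
Two monotone Lagrangian tori in $\R^6$ are smoothly isotopic if and only if they have Lagrangian regularly homotopic parametrizations.
\end{cor}

The method is modelled on \cite{Y}. The linking class of a Lagrangian torus in $\R^4$ vanishes \cite{EP}. Yau deduced that smooth isotopies respect the Lagrangian normal framing. She then read off a smooth invariant, the Maslov class modulo $4$, from $\pi_1GL^+(4,\R)$. We run this argument with $\pi_3$ in place of $\pi_1$. The linking class alone no longer controls the framing, and we need a second, cubic, linking number to vanish. We prove that it does by evaluating it on the family of holomorphic discs that was used in \cite{DE} as a null-homology.

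In $\R^4$, Yau's invariant cuts the SMG of a Clifford torus down to a subgroup of index $3$ in $GL(2,\Z)$. In $\R^6$ we obtain:

\begin{theo}\label{smg}
Let $L=f(T^3)\subset\R^6$ be a monotone Lagrangian torus. If $d(f)=0$, then $L$ is smoothly isotopic to the Clifford torus and $\cS(L)=GL(3,\Z)$. Otherwise $L$ is not smoothly isotopic to it, and $\cS(L)=SL(3,\Z)$.
\end{theo}

For higher genus the relevant Kreck invariant lies in $\Z/(g-1)$, and the same method determines it up to $3$-torsion.

\begin{theo}\label{genus}
Let $g\geq2$, and let $f,f':S^1\times\Sigma_g\to\R^6$ be monotone Lagrangian embeddings that are Lagrangian regularly homotopic. If $g\not\equiv1\pmod3$, they are smoothly isotopic. For any $g\geq2$, the monotone embeddings in one Lagrangian regular homotopy class lie in at most three smooth isotopy classes.
\end{theo}

Both conclusions of Theorem \ref{main} are symplectic in nature. They fail for totally real embeddings, for which $\mu$ and $d$ are still defined.

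\begin{prop}\label{real}
Let $d$ be an even integer. Every embedding $T^3\to\R^6$ is smoothly isotopic to a totally real embedding with Gauss degree $d$ and with the Maslov class of the Clifford torus.
\end{prop}

Three questions are not answered here. We do not know whether a monotone torus with $d\neq0$ exists; by Theorem \ref{smg} this is now equivalent to the existence of a smoothly knotted monotone torus in $\R^6$. We do not know whether monotonicity can be dropped. Nor can we exclude the $3$-torsion in Theorem \ref{genus}.

Section \ref{classes} reviews the Gauss degree and the linking class. Section \ref{frames} recalls the Kreck invariant and relates it to framings. Section \ref{discs} provides the families of discs. Theorem \ref{main}, Corollary \ref{iff} and Theorem \ref{smg} are proved in Section \ref{tori}, Theorem \ref{genus} in Section \ref{higher}, and Proposition \ref{real} in Section \ref{flex}. From now on $N=S^1\times\Sigma_g$ with $g\geq1$. A sign $\pm$ always stands for a sign that depends only on orientation conventions, unless we say otherwise.

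\section{Gauss degree and linking class}\label{classes}

\noindent{\bf Gauss degree.}\
Let $f:T^3\to\C^3$ be a Lagrangian, or just totally real, immersion. Its {\em Gauss map} is
\[
G_f=(\partial_1f,\partial_2f,\partial_3f):T^3\to GL(3,\C).
\]
Let $x_1,x_3\in H^*(GL(3,\C),\Z)$ be the cohomology suspensions of the Chern classes $c_1,c_2$. Then $\mu_f=2G_f^*x_1$, and we set
\[
d(f):=\langle G_f^*x_3,[T^3]\rangle .
\]
Suspension classes are primitive. So the pull-back of such a class by a pointwise product of maps is the sum of its pull-backs by the factors.

The space $GL(3,\C)$ is homotopy equivalent to $S^1\times SU(3)$. Here $SU(3)$ is $2$-connected, and $x_3$ identifies $\pi_3SU(3)$ with $\Z$. Hence the pair $(\mu_f,d(f))$ determines the homotopy class of $G_f$. The theorem of Gromov and Lees therefore takes the following form.

\begin{theo}[\cite{G,Le}]\label{GL}
Two Lagrangian immersions $T^3\to\R^6$ are Lagrangian regularly homotopic if and only if they have the same Maslov class and the same Gauss degree.
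\end{theo}

\begin{exam}\label{cliff}
The Clifford torus $f_0(\theta)=(e^{2\pi i\theta_1},e^{2\pi i\theta_2},e^{2\pi i\theta_3})$ is monotone. Its Gauss map is a product of three maps, each of which factors through a circle. Thus $d(f_0)=0$.
\end{exam}

\begin{lem}\label{repar}
If $\psi$ is a diffeomorphism of $T^3$, then $d(f\circ\psi)=\deg\psi\cdot d(f)$.
\end{lem}

\begin{proof}
By \cite{Wa}, $\psi$ is isotopic to a linear map $A\in GL(3,\Z)$. We have $G_{f\circ A}=(G_f\circ A)\cdot A$, and the second factor is constant.
\end{proof}

\medskip
\noindent{\bf Linking class.}\
Let $f:N\to\R^6\subset S^6$ be a smooth embedding, and let $C=C_f$ be the complement in $S^6$ of an open tubular neighborhood. Then $\partial C$ is an oriented $S^2$-bundle over $N$. By Alexander duality $H^2(C,\Z)\cong\Z$. Let $a_f$ be the generator which takes the value $1$ on a fiber of $\partial C$. Its Poincar\'e dual $A_f$ generates $H_4(C,\partial C,\Z)$. We choose orientations so that $\partial A_f$ has degree $1$ over $N$.

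For a section $s$ of $\partial C\to N$, let $e(s)\in H^2(N,\Z)$ be the Euler class of the normal bundle of $s(N)$ in $\partial C$. The class of $s(N)$ in $H_3(C)$ is the {\em linking class} of $s$ (compare \cite{EP,Bo}).

\begin{defn}
The section $s$ is {\em unlinked} if a nonzero multiple of its linking class vanishes.
\end{defn}

\begin{lem}\label{unlinked}
Suppose $s$ is unlinked.
\begin{enumerate}
\item The restriction of $a_f$ to $\partial C$ is Poincar\'e dual to $s(N)$. In particular $s^*a_f=e(s)$.
\item A relative $4$-cycle of $(C,\partial C)$ whose boundary is homologous to $k[s(N)]$ in $\partial C$ represents $kA_f$.
\end{enumerate}
\end{lem}

\begin{proof}
The kernel of $H_3(\partial C)\to H_3(C)$ is generated by $\partial A_f$. So $k[s(N)]=j\,\partial A_f$ for some $k\neq0$ and some $j$. Projecting to $N$ gives $j=k$. The group $H_3(\partial C)\cong H_3(N)\oplus H_1(N)$ has no torsion, so $\partial A_f=[s(N)]$. This gives (i), since $\partial A_f$ is dual to $a_f|_{\partial C}$. It also shows that $\partial$ is injective on $H_4(C,\partial C)$, which gives (ii).
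\end{proof}

\section{Three-manifolds in $\R^6$ and their framings}\label{frames}

Let $f,f':N\to\R^6$ be smooth embeddings. Let $D$ be an oriented $3$-disc bundle over $N$, and let $F,F':D\to\R^6$ be orientation preserving tubular neighborhoods of $f$ and $f'$. They identify both $\partial C_f$ and $\partial C_{f'}$ with $\partial D$. So we can form the closed oriented $6$-manifold
\[
M:=C_f\cup_{\partial D}(-C_{f'}).
\]
A class $a\in H^2(M,\Z)$ is called {\em joint} if it restricts to $a_f$ and to $a_{f'}$.

\medskip
\noindent{\bf The Kreck invariant.}\
We use the following form of Skopenkov's classification. The Whitney invariant is normalized to vanish on embeddings into $\R^5$. Part (i) is the Bo\'echat--Haefliger Invariant Lemma of \cite{S}.

\begin{theo}[\cite{S}]\label{skop}
\begin{enumerate}
\item If $f$ has an unlinked section $s$, then $2W(f)=\pm\PD\,e(s)$.
\item Suppose $W(f)=W(f')=w$. Let $m$ be the divisibility of $w$, with $m=0$ if $w=0$. Suppose that the two spin structures on $\partial D$ induced from $S^6$ by $F$ and $F'$ agree, and let $a$ be a joint class. Then
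\[
\eta(f,f'):=\frac1{24}\,\big\langle p_1(M)\,a-4a^3,[M]\big\rangle
\]
is an integer, and its class in $\Z/m$ depends only on the isotopy classes of $f$ and $f'$.
\item The map $f'\mapsto\eta(f,f')$ is a bijection from the set of isotopy classes with Whitney invariant $w$ onto $\Z/m$. It sends $f$ to $0$.
\end{enumerate}
\end{theo}

For $S^3$ in place of $N$, this formula for Haefliger's invariant goes back to Wall \cite{W}.

\medskip
\noindent{\bf Comparing framings.}\
The first term of $\eta$ depends only on the differentials of $F$ and $F'$. Along the zero section, put
\[
\Psi:=dF'\circ dF^{-1}:N\to GL^+(6,\R).
\]
Let $y\in H^3(GL^+(6,\R),\R)$ be the suspension of $p_1$. For complex bundles $p_1=c_1^2-2c_2$, and suspension kills products. Therefore
\begin{equation}\label{y}
y|_{GL(3,\C)}=-2x_3 .
\end{equation}
The next proposition is our counterpart of the framing argument in \cite[Section 3]{Y}.

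\begin{prop}\label{pont}
\begin{enumerate}
\item If $\Psi$ is trivial on $\pi_1(N)$, the two spin structures on $\partial D$ agree.
\item For every joint class $a$ we have $\langle p_1(M)\,a,[M]\rangle=\pm\langle\Psi^*y,[N]\rangle$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a stable trivialization of $TS^6$. Over $\R^6$ it is homotopic to the standard one. It trivializes the stable tangent bundle of $M$ over each of the two halves. The transition function on $\partial D$ is $dF'\circ dF^{-1}$. Contracting the fibers of $D$ shows that this function is homotopic to $\Psi\circ\pi$, where $\pi:\partial D\to N$ is the projection.

Under the hypothesis of (i), the transition function lifts to the spin group. This proves (i). In general $p_1(M)=\pm\delta(\pi^*\Psi^*y)$, where $\delta$ is the Mayer--Vietoris coboundary. Hence
\[
\langle p_1(M)\,a,[M]\rangle=\pm\big\langle\pi^*\Psi^*y\cup a|_{\partial D},[\partial D]\big\rangle=\pm\langle\Psi^*y,[N]\rangle,
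\]
because $a$ takes the value $1$ on a fiber of $\pi$.
\end{proof}

The second term $a^3$ is the cubic linking number mentioned in the introduction. It is not determined by the differentials, and we compute it with holomorphic discs.

\section{Discs in the complement of a monotone Lagrangian}\label{discs}

\noindent{\bf Discs of Maslov index two.}\
Let $L\subset\R^6$ be a monotone Lagrangian submanifold diffeomorphic to $N$, and fix a spin structure on it. Let $\beta\in H_1(L,\Z)\cong H_2(\R^6,L,\Z)$ have Maslov index $2$. Maslov indices on $L$ are even, so $\beta$ has the least possible positive area. For a regular compatible almost complex structure $J$, the unparametrized $J$-holomorphic discs in the class $\beta$ therefore form a closed oriented surface. The discs themselves form an oriented disc bundle $V_\beta$ over this surface, with an evaluation map
\[
(V_\beta,\partial V_\beta)\to(\R^6,L).
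\]
The degree $n_\beta$ of $\partial V_\beta\to L$ does not depend on $J$, and it vanishes for all but finitely many $\beta$.

\begin{theo}[\cite{O,Bu,BC1,BC2}]\label{floer}
The class $\sum_\beta n_\beta\,\beta\in H_1(L,\Z)$ is nonzero modulo every prime $p$.
\end{theo}

We recall the reason. Oh's spectral sequence starts from $H^*(L,\Z/p)$ and is multiplicative. It converges to zero, since $L$ is displaceable. Its first differential on $H^1$ is evaluation on $\sum n_\beta\beta$, and the later differentials vanish on $H^1$ for reasons of degree. The ring $H^*(L,\Z/p)$ is generated by $H^1$. So if the sum vanished modulo $p$, all differentials would vanish.

The second input is obtained by stretching the neck. It applies because $N$ has a metric without contractible closed geodesics.

\begin{theo}[{\cite[Section 4]{DE}}]\label{avoid}
Let $L_1,L_2\subset\R^6$ be disjoint monotone Lagrangian submanifolds diffeomorphic to $N$, with constants $K_1\leq K_2$. Let $\beta\in H_1(L_1,\Z)$ have Maslov index $2$. Then there is a compatible $J$, regular for $\beta$, such that no $J$-holomorphic disc in the class $\beta$ meets $L_2$.
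\end{theo}

\begin{lem}\label{central}
Let $g\geq2$. Then the circle factor of $L\cong S^1\times\Sigma_g$ can be oriented so that its class $\beta_0$ has Maslov index $2$. On every component of every $V_\beta$ with nonzero degree, the boundaries of the discs are freely homotopic to this circle. Moreover $|n_{\beta_0}|=1$.
\end{lem}

\begin{proof}
Let $V$ be a component with nonzero degree; one exists by Theorem \ref{floer}. The image of $\pi_1(\partial V)$ in $\pi_1(L)=\Z\times\pi_1(\Sigma_g)$ has finite index. The fiber of the oriented circle bundle $\partial V$ is central in $\pi_1(\partial V)$. So the boundary of a disc has a centralizer of finite index in $\pi_1(L)$, and hence lies in the factor $\Z$. It generates this factor, since its Maslov index is $2$ and all Maslov indices are even. Thus $\sum n_\beta\beta=n_{\beta_0}\beta_0$. By Theorem \ref{floer}, no prime divides $n_{\beta_0}$.
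\end{proof}

\medskip
\noindent{\bf Discs on a push-off.}\
Let $f:N\to\R^6$ be a monotone Lagrangian embedding with constant $K$. Its Maslov class is represented by a closed $1$-form without zeros, which we also call $\mu$. For $g=1$ we take a constant form. For $g\geq2$ we take $2\,d\theta$ plus a form pulled back from $\Sigma_g$, where $\theta\in\R/\Z$ is the coordinate along $\beta_0$.

Let $F:D\to\R^6$ be a Weinstein neighborhood of $f$, where $D\subset T^*N$ is a small disc bundle with the symplectic form $\sum dq_j\wedge dp_j$. The direction of $\mu$ defines a section $s_\mu$ of $\partial D=\partial C_f$.

\begin{prop}\label{family}
There are finitely many oriented disc bundles $V_i\to B_i$ over closed connected oriented surfaces, and smooth maps
\[
u_i:(V_i,\partial V_i)\to(C_f,s_\mu(N)),
\]
with the following properties.
\begin{enumerate}
\item Each map $\partial V_i\to s_\mu(N)$ has a degree $k_i\neq0$. There is at least one $V_i$, so $s_\mu$ is unlinked.
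\item The boundary of each fiber of $V_i$ is mapped to a loop of Maslov index $2$.
\item If $g\geq2$, these loops are freely homotopic to the circle factor, and $\sum k_i=1$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the push-off of \cite{DE}. For small $\epsilon>0$, let $L_1$ be the image under $F$ of the graph of $\epsilon\mu$. It is a Lagrangian submanifold disjoint from $L_2=f(N)$. Its Maslov class is $\mu$ and its area class is $(K-\epsilon)\mu$. So it is monotone with a smaller constant than $L_2$.

By Theorem \ref{floer} there is a class $\beta$ on $L_1$ with $n_\beta\neq0$. If $g\geq2$ it is $\beta_0$. Choose $J$ as in Theorem \ref{avoid}, and let the $V_i$ be the components of $V_\beta$ with nonzero degree. They map into $S^6\setminus L_2$. Compose with the radial retraction $S^6\setminus L_2\to C_f$, which takes $L_1$ to $s_\mu(N)$, and smooth the result. This gives (i) and (ii). Part (iii) follows from Lemma \ref{central}, after reversing the orientations of all the $B_i$ if necessary.
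\end{proof}

For the linking class it is enough that these chains have the right boundary. For the cubic linking number we also use that they are disc bundles.

\begin{lem}\label{square}
Let $V\to B$ be one of the disc bundles of Proposition \ref{family}. Let $z$ be a closed $2$-form on $V$ whose pull-back to $\partial V$ is zero, and let $n$ be its integral over a fiber. Then
\[
\int_Vz\wedge z=0\qquad\text{and}\qquad\int_Vz\wedge\zeta=n\int_B\zeta
\]
for every closed $2$-form $\zeta$ on $V$.
\end{lem}

\begin{proof}
The form $z$ represents $n$ times the Thom class in $H^2(V,\partial V,\R)$. This gives the second formula. It also shows that $\int_Vz\wedge z$ is $n^2$ times the Euler number of $V$.

The fiber of the circle bundle $\partial V$ is mapped to a loop of Maslov index $2$. So the fiber is nonzero in $H_1(\partial V,\R)$. By the Gysin sequence, the Euler number is zero.
\end{proof}

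\section{Smooth isotopy and the SMG of a monotone torus}\label{tori}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
We proceed in three steps.

\medskip
\noindent{\bf Step 1: The framings.}\
Write the Weinstein neighborhood of $f$ as $F_0:T^3\times D^3\to\R^6$, with coordinates $(\theta,p)$. Along the zero section, $dF_0$ is a map $T^3\to GL^+(6,\R)$ whose first three columns are the $\partial_jf$. The map $G_f$, viewed in $GL^+(6,\R)$, has the same first three columns. In both cases the matrix of $\w$-pairings of the first three columns with the last three is positive definite. So linear interpolation is a homotopy from $dF_0$ to $G_f$. In particular, $dF_0$ induces the homomorphism $\mu/2$ modulo $2$ from $\pi_1(T^3)$ to $\pi_1GL^+(6,\R)=\Z/2$.

In $\R^4$ the corresponding class is Yau's invariant. Here we can remove it by rotating the normal directions about the axis of the push-off. Regard $\mu$ as a nonzero vector in $2\Z^3$. Choose $Q\in SO(3)$ with $Qe_1=\mu/|\mu|$. Let $R(\theta)\in SO(3)$ be the rotation about $e_1$ through the angle $\pi\langle\mu,\theta\rangle$, which is well defined for $\theta\in T^3$. Put
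\[
F(\theta,p):=F_0(\theta,QR(\theta)p).
\]
In this tubular neighborhood, $s_\mu$ is the constant section $s$ with value $e_1$.

Along the zero section, $dF$ is the product of $dF_0$ and $\mathrm{diag}(I,QR)$. The second factor also induces $\mu/2$ modulo $2$ on $\pi_1$, so $dF$ is trivial on $\pi_1$. The second factor factors through a circle, so it pulls $y$ back to zero. By (\ref{y}),
\[
\langle(dF)^*y,[T^3]\rangle=-2d(f).
\]

Define $F'$ from $f'$ in the same way, and form $M$ using $F$ and $F'$. By Proposition \ref{pont}, the two spin structures on $\partial D=T^3\times S^2$ agree, and
\begin{equation}\label{p1}
\langle p_1(M)\,a,[M]\rangle=\pm2\,\big(d(f)-d(f')\big)
\end{equation}
for every joint class $a$.

\medskip
\noindent{\bf Step 2: The linking class.}\
By Proposition \ref{family}, the section $s$ is unlinked for both $f$ and $f'$. As $s$ is constant, $e(s)=0$. Theorem \ref{skop}(i) gives $W(f)=W(f')=0$.

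By Lemma \ref{unlinked}, both $a_f$ and $a_{f'}$ restrict on $T^3\times S^2$ to the class pulled back from the generator of $H^2(S^2,\Z)$. By the Mayer--Vietoris sequence a joint class $a$ exists. It satisfies
\begin{equation}\label{van}
s^*a=0,\qquad a^2|_{\partial D}=0 .
\end{equation}

\medskip
\noindent{\bf Step 3: The cubic linking number.}\
Choose one of the maps $u:V\to C_f$ of Proposition \ref{family}, with degree $k$. Choose a similar map $u':V'\to C_{f'}$, with degree $k'$. The real chains $u(V)/k$ and $u'(V')/k'$ have homologous boundaries in $s(T^3)$. So there is a smooth real $4$-chain $Y$ in $s(T^3)$ such that
\[
A:=\frac1k\,u(V)-\frac1{k'}\,u'(V')+Y
\]
is a cycle in $M$.

By Lemma \ref{unlinked}(ii), the classes $[A]$ and $\PD(a)$ have the same image in
\[
H_4(M,\partial D,\R)=H_4(C_f,\partial C_f,\R)\oplus H_4(C_{f'},\partial C_{f'},\R).
\]
Their difference therefore comes from $H_4(\partial D,\R)$, on which $a^2$ vanishes by (\ref{van}). Hence
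\[
\langle a^3,[M]\rangle=\langle a^2,\PD(a)\rangle=\langle a^2,[A]\rangle .
\]

Since $s^*a=0$, we can represent $a$ by a closed $2$-form $\alpha$ on $M$ whose pull-back to $s(T^3)$ is zero. Then $Y$ contributes nothing, and
\[
\langle a^3,[M]\rangle=\frac1k\int_Vu^*\alpha\wedge u^*\alpha-\frac1{k'}\int_{V'}u'^*\alpha\wedge u'^*\alpha .
\]
Both integrals vanish by Lemma \ref{square}.

Together with (\ref{p1}), this gives $\eta(f,f')=\pm(d(f)-d(f'))/12$ in $\Z$. Taking for $f'$ the Clifford torus of Example \ref{cliff}, we get $d(f)\in12\Z$. The last assertion follows from Theorem \ref{skop}(iii).
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{iff}}]
Lagrangian regularly homotopic parametrizations have the same Gauss degree. So they are smoothly isotopic by Theorem \ref{main}.

Conversely, suppose the two tori are smoothly isotopic. Then they have smoothly isotopic parametrizations $f,f'$, and $d(f)=d(f')$ by Theorem \ref{main}. Each torus has a class of Maslov index $2$ by Theorem \ref{floer}, so $\mu_f/2$ and $\mu_{f'}/2$ are primitive. Hence there is $A\in SL(3,\Z)$ with $\mu_{f'\circ A}=\mu_f$. By Lemma \ref{repar}, $d(f'\circ A)=d(f)$. Now apply Theorem \ref{GL}.
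\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{smg}}]
Every parametrization of the Clifford torus has Gauss degree $0$, by Example \ref{cliff} and Lemma \ref{repar}. So by Theorem \ref{main}, $L$ is smoothly isotopic to the Clifford torus exactly when $d(f)=0$.

A matrix $A\in GL(3,\Z)$ lies in $\cS(L)$ if and only if $f\circ\psi$ is smoothly isotopic to $f$ for some diffeomorphism $\psi$ of $T^3$ that induces $A$ on $H_1$. The map $f\circ\psi$ is again a monotone Lagrangian embedding. By Theorem \ref{main} and Lemma \ref{repar}, the condition is $\det A\cdot d(f)=d(f)$.
\end{proof}

\section{Proof of Theorem \ref{genus}}\label{higher}

Let $N=S^1\times\Sigma_g$ with $g\geq2$, and let $\pr:N\to\Sigma_g$ be the projection. The embeddings $f$ and $f'$ have the same Maslov class. So we may use the same $1$-form $\mu$ and the same section $s=s_\mu$ for both. Form $M$ using Weinstein neighborhoods $F,F'$ defined on one disc bundle $D\subset T^*N$.

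\medskip
\noindent{\bf Step 1: The framings and the linking class.}\
Identify $TD|_N$ with $TN\otimes\C$ by means of a metric. As in Section \ref{tori}, $dF$ and $dF'$ are homotopic to the complexifications of $df$ and $df'$. A Lagrangian regular homotopy from $f$ to $f'$ therefore gives a null-homotopy of $\Psi$. By Proposition \ref{pont} the spin structures agree, and $\langle p_1(M)\,a,[M]\rangle=0$ for every joint class $a$.

The section $s$ is unlinked for both embeddings, by Proposition \ref{family}. Its normal bundle in $\partial D$ is $T^*N/\R\mu$, which is isomorphic to $\pr^*T^*\Sigma_g$. So $e(s)$ is represented by $\pr^*\rho$, where $\rho$ is a $2$-form on $\Sigma_g$ with
\[
\Big|\int_{\Sigma_g}\rho\,\Big|=2g-2 .
\]
By Theorem \ref{skop}(i), $W(f)=W(f')$, and this class has divisibility $g-1$.

\medskip
\noindent{\bf Step 2: The cubic linking number.}\
Let $(V_i,u_i,k_i)$ and $(V_j',u_j',k_j')$ be given by Proposition \ref{family} for $f$ and $f'$. Since $\sum k_i=\sum k_j'=1$, there is an {\em integral} cycle
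\[
A=\sum_iu_i(V_i)-\sum_ju_j'(V_j')+Y
\]
with $Y$ a smooth $4$-chain in $s(N)$. By Lemma \ref{unlinked}(ii), its Poincar\'e dual $a$ is a joint class. By Lemma \ref{unlinked}(i), we can represent $a$ by a closed form $\alpha$ with $s^*\alpha=\pr^*\rho$. The $4$-form $\alpha^2$ vanishes on the $3$-manifold $s(N)$, so
\begin{equation}\label{cube}
\langle a^3,[M]\rangle=\sum_i\int_{V_i}u_i^*\alpha^2-\sum_j\int_{V_j'}u_j'^*\alpha^2 .
\end{equation}

Identify $s(N)$ with $N$. The map $\pr\circ u_i:\partial V_i\to\Sigma_g$ is null-homotopic on a fiber. Since $\Sigma_g$ is aspherical, it extends to a smooth map $h_i:V_i\to\Sigma_g$. The form
\[
z_i:=u_i^*\alpha-h_i^*\rho
\]
is closed, and its pull-back to $\partial V_i$ is zero. Let $r_i\in\R$ be its integral over a fiber of $V_i$.

The fibers of $\partial V_i$ wind once around the circle factor. Integrating $u_i^*(d\theta\wedge\pr^*\rho)$ over $\partial V_i$ thus shows that $h_i|_{B_i}$ has degree $\pm k_i$. We also have $h_i^*\rho\wedge h_i^*\rho=0$. So Lemma \ref{square} gives
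\[
\int_{V_i}u_i^*\alpha^2=2r_i\int_{B_i}h_i^*\rho=\pm\,2\,k_ir_i\int_{\Sigma_g}\rho .
\]
Define $r_j'$ in the same way. The same formula holds for $V_j'$, with the same sign.

We claim that any two of the numbers $r_i,r_j'$ differ by an integer. Take one fiber from each of the two bundles. Their boundaries are freely homotopic in $s(N)$, so an annulus in $s(N)$ joins the two discs into a sphere in $M$. The integral of $\alpha$ over this sphere is an integer. The extensions $h$ on the two discs and the map $\pr$ on the annulus define a sphere in $\Sigma_g$. The integral of $\rho$ over this second sphere is zero, since $\pi_2(\Sigma_g)=0$. When we subtract the two integrals, the contributions of the annulus cancel, and the claim follows.

Because $\sum k_i=\sum k_j'=1$, the number $\sum k_ir_i-\sum k_j'r_j'$ is therefore an integer. So (\ref{cube}) gives
\[
\langle a^3,[M]\rangle=4(g-1)\,n\qquad\text{for some }n\in\Z .
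\]

\medskip
\noindent{\bf Step 3: Conclusion.}\
By Steps 1 and 2, the class $\eta(f,f')\in\Z/(g-1)$ is represented by the integer $-\frac23(g-1)n$. If $3$ does not divide $g-1$, it must divide $n$. Then $\eta(f,f')=0$, and $f$ is smoothly isotopic to $f'$.

In all cases $3\,\eta(f,f')=0$. The group $\Z/(g-1)$ has at most three elements killed by $3$. So Theorem \ref{skop}(iii) leaves at most three smooth isotopy classes for $f'$. \qed

\section{Proof of Proposition \ref{real}}\label{flex}

The differential of an immersion $T^3\to\R^6$ is a map to the Stiefel manifold $V_{6,3}$. This manifold is $2$-connected, and $\pi_3V_{6,3}=\Z/2$. So there are two homotopy classes of such maps. By the theorems of Whitney and Hirsch \cite{Wh,Hi}, they are distinguished by the parity of the number of double points. Hence the differential of any embedding $f$ is homotopic in $V_{6,3}$ to that of the Clifford torus $f_0$.

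Change $G_{f_0}$ inside a ball by the element $d\in\Z=\pi_3GL(3,\C)$. We obtain a map $G:T^3\to GL(3,\C)$ with the same Maslov class and with degree $d$. As $d$ is even, the homotopy class of the induced map to $V_{6,3}$ does not change. So $df$ is homotopic, through injective bundle maps, to the totally real bundle map given by $G$.

Gromov's $h$-principle for totally real embeddings \cite{G,EM} states that in this situation $f$ is smoothly isotopic to a totally real embedding whose Gauss map is homotopic to $G$. \qed

\end{document}
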